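# Disorder-induced rotation and the critical dimension four in the stochastic Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A synchronized population of $N$ noisy Kuramoto rotators with random frequencies turns at a sample-dependent speed of order $N^{-1/2}$. We determine how this affects synchronization in space. One population is placed at each site of $\mathbf Z^d$, with a finite-range interaction. The coupling, the noise and the frequency law (symmetric, with finite support) are fixed, and $N$ is large. Whenever the synchronized state is linearly stable, we prove that the local phase follows a heat equation with a quenched random source. For $d\le3$, the global order parameter decays on the time scale $N^{2/(4-d)}$, with an explicit profile. For $d\ge4$, it keeps its mean-field value up to every polynomial time. The phase fluctuations grow logarithmically for $d=4$ and stay of order $N^{-1/2}$ for $d\ge5$. The dynamics is neither reversible nor monotone. The proof is a multiscale concentration argument for its linearized flow.

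## 1. Introduction

### 1.1. Synchronization of heterogeneous oscillators in space

The Kuramoto model [15, 19] describes noisy rotators on $\mathbf S=\mathbf R/2\pi\mathbf Z$ which have random natural frequencies and attract each other. With all-to-all coupling, a strong enough attraction produces a synchronized state. Whether this state survives when the interaction has finite range is a question going back to Sakaguchi, Shinomoto and Kuramoto [20].

#### 1.1.1. Finite size effects in one population

For a symmetric frequency law, the synchronized state of an infinite population is at rest. A sample of $N$ frequencies is not symmetric, however. Luçon [16] showed, for weak binary disorder, that this asymmetry excites a Jordan block of the linearized evolution, so that the fluctuation process grows linearly in time with a random slope. Luçon and Poquet [17] then proved, for weak disorder with finite support, that the particle system rotates at a sample-dependent speed of order $N^{-1/2}$ on the time scale $\sqrt N$.

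In a single population this rotation does not harm synchrony. In an extended system, different regions try to rotate at different speeds.

#### 1.1.2. The microscopic model

Let $\mu$ be a symmetric probability on $\mathbf R$ with finite support. Let $J$ be a probability on $\mathbf Z^d$ with finite support, invariant under permutations and sign changes of the coordinates, and positive on the unit vectors. For $x\in\mathbf Z^d$ and $1\le j\le N$, consider
$$
d\theta_{x,j}=\omega_{x,j}\,dt-\frac KN\sum_yJ(y-x)\sum_{i=1}^N\sin(\theta_{x,j}-\theta_{y,i})\,dt+dB_{x,j}.\tag{1.1}
$$
The $\omega_{x,j}$ are i.i.d. with law $\mu$, and the $B_{x,j}$ are independent Brownian motions. The local and global order parameters are
$$
z_x(t)=\frac1N\sum_je^{i\theta_{x,j}(t)}=|z_x(t)|e^{i\psi_x(t)},\qquad
\mathcal R_N(t)=\lim_{n\to\infty}\frac1{(2n+1)^d}\sum_{|x|_\infty\le n}z_x(t).
$$

### 1.2. The phase equation

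A region of diameter $\ell$ contains about $N\ell^d$ rotators, so its own speed is of order $(N\ell^d)^{-1/2}$. If the phase spreads diffusively, the region moves freely for a time $\ell^2$, and turns by $N^{-1/2}\ell^{(4-d)/2}$. This is a dynamical form of the Imry–Ma argument [13]. It leads to the equation
$$
\partial_t\Psi=\nu\Delta\Psi+\sigma\xi,\qquad\Psi(0,\cdot)=0,\tag{1.2}
$$
where $\xi$ is a white noise on $\mathbf R^d$ that does not depend on time.

Hong, Park and Choi [12] reached (1.2) by linearizing the sine in the noiseless lattice model. From this and from simulations, they predicted that the lower critical dimension for phase synchronization is four. We derive (1.2) from (1.1) and establish the change of behavior at $d=4$.

In our regime the sine cannot be linearized. Individual phases differ by amounts of order one, and each rotator with $\omega\ne0$ slips past the others at a positive rate. A first-order expansion around the mean-field limit is not enough either. It neglects velocities of order $1/N$, whereas for $d=3$ the phase must be followed for a time $N^2$. For $d\ge4$, cancellations are needed at every order in $N^{-1/2}$.

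### 1.3. Conclusion and perspectives

The main conclusion is that the lack of self-averaging found in [16] controls the large-scale behavior of the extended model. In three dimensions, an arbitrarily small spread of frequencies makes the global order decay, on a time scale on which the model without disorder is still synchronized.

The closest rigorous results on the phase concern one population, on the time scale $\sqrt N$ with disorder [17] and $N$ without it [3]. They rest on the stability theory of [2, 10]. A hierarchical arrangement without disorder is studied in [9]. For the noiseless lattice, Strogatz and Mirollo [22] proved that complete phase locking becomes unlikely in large volumes. Dimension four appears in equilibrium theorems for random-field spin systems [1] and random surfaces [8], but (1.1) has no Gibbs description.

Our method borrows from three sources. Describing particle noise by a regularized Dean–Kawasaki equation is the subject of [6, 7], where weak errors are estimated on bounded time intervals. Section 4 gives the pathwise coupling that we need. The induction on scales is inspired by work on diffusion in a weak random drift [5, 23]. Bounding fluctuations by sensitivity to the random inputs is an idea from quantitative homogenization [11]. Here the random environment is generated by the solution, so its correlations must be estimated together with the propagator.

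We do not prove long-range order for infinite time at fixed $N$. For $d\le3$, our description stops at a power of $N$ slightly beyond the decay time. Frequency laws with infinite support are not covered.

### 1.4. Organization of the paper

Section 2 states the results. Section 3 treats the deterministic linearized evolution. Section 4 couples (1.1) to a smooth random dynamical system, and Section 5 shows that the linearized flow of this system is diffusive. The main theorems are proved in Section 6.

## 2. Main definitions and results

### 2.1. Synchronized states

Given $r>0$, let $q^\omega$ be the invariant density of $d\theta=(\omega-Kr\sin\theta)dt+dB$. The family $(q^\omega)$ is a *synchronized state* if
$$
r=\iint\cos\theta\,q^\omega(\theta)\,d\theta\,\mu(d\omega).\tag{2.1}
$$
Fix such a state. Set $\bar q^\omega=\mu(\{\omega\})q^\omega$ and
$$
\varsigma(\omega)=\int_{\mathbf S}\sin\theta\,q^\omega\,d\theta,\qquad\mathfrak m=\int\varsigma'\,d\mu,
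$$
where the derivative is taken at fixed $Kr$.

At time $0$, the pairs $(\theta_{x,j},\omega_{x,j})$ are i.i.d. with law $q^\omega(\theta)d\theta\,\mu(d\omega)$. Probabilities and expectations refer to all the randomness. By the ergodic theorem, $\mathcal R_N(t)=\mathbf Ez_0(t)$ almost surely. We take $\psi_x(0)\in(-\pi,\pi]$ and follow $\psi_x$ continuously as long as $z_x\ne0$.

### 2.2. The evolution operator

Consider families $U=(U^\omega)_{\omega\in\operatorname{Supp}\mu}$ of real distributions of mass zero on $\mathbf S$. Their modes are $U_\ell^\omega=\langle U^\omega,e^{i\ell\theta}\rangle$. The space $H^{-s}$ is defined by
$$
\|U\|_{-s}^2=\sum_\omega\sum_{\ell\ge1}\ell^{-2s}|U_\ell^\omega|^2 .
$$
We write $H=H^{-3}$, and use $|\cdot|$ for its norm and for the associated operator norms. With $Z(U)=\sum_\omega U_1^\omega$, define $L_a=A+aB$, where
$$
(AU)^\omega=\tfrac12\partial_\theta^2U^\omega-\partial_\theta\big((\omega-Kr\sin\theta)U^\omega\big),\qquad
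(BU)^\omega=-K\partial_\theta\big(\bar q^\omega\operatorname{Im}(Z(U)e^{-i\theta})\big).
$$
The operator $L_1$ is the linearization of the McKean–Vlasov equation of one population. By rotation invariance, it annihilates $\mathbf e=-\partial_\theta\bar q$. Perturbations with wave vector $k$ evolve under $L_{\hat J(k)}$, where $\hat J(k)=\sum_xJ(x)e^{ik\cdot x}$. Linear stability is the following condition.

**(S)** *The eigenvalue $0$ of $L_1$ is algebraically simple. The rest of the spectrum of $L_1$, and the whole spectrum of $L_{\hat J(k)}$ for $k\in[-\pi,\pi]^d\setminus\{0\}$, lie in $\{\operatorname{Re}\lambda<0\}$.*

**Proposition 2.1.** *A synchronized state satisfying (S) exists in each of the following cases.*

1. *$K>1$ and $J$ are arbitrary, and $\mu$ is obtained from a given law by multiplying the frequencies by a small enough factor.*
2. *$\mu$ and $J$ are arbitrary, and $K$ is large enough.*
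3. *There is a synchronized state for which the conditions on $L_1$ hold, and $J(0)$ is close enough to $1$.*

*Condition (S) implies $\mathfrak m>0$. Moreover $\varsigma(\omega)\ne0$ for $\omega\ne0$.*

None of these conditions involves $N$.

### 2.3. Long time evolution of the phase

The speed of the population at $x$ is
$$
v_x=\frac1{\mathfrak mN}\sum_{j=1}^N\varsigma(\omega_{x,j}).
$$
Let $\varphi$ be the solution of
$$
\partial_t\varphi_x=\frac r{\mathfrak m}\sum_yJ(y-x)(\varphi_y-\varphi_x)+v_x,\qquad\varphi(0)=0.\tag{2.2}
$$
It depends on the frequencies only. The constants in (1.2) are
$$
\nu=\frac r{2\mathfrak m}\sum_xJ(x)x_1^2,\qquad\sigma^2=\frac1{\mathfrak m^2}\int\varsigma^2d\mu .
$$
For $d\le3$, set $\gamma=\frac2{4-d}+\frac1{100}$. For $d\ge4$, let $\gamma>0$ be arbitrary. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. We write $\langle t\rangle=1+t$.

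**Theorem 2.2.** *Assume (S). On an extension of the probability space, there are centered random variables $Y_n$ with*
$$
\mathbf EY_n^2\le\frac CN\sum_{u=0}^n\langle u\rangle^{-d/2}
$$
*such that the following holds w.o.p. For all $t\le N^\gamma$ we have $\big||z_0(t)|-r\big|\le N^{-3/10}$, and for all integers $n\le N^\gamma$,*
$$
|\psi_0(n)-\varphi_0(n)-Y_n|\le N^{-\frac12-\frac1{20}}\langle n\rangle^{(4-d)_+/4}.\tag{2.3}
$$

By translation invariance, the same holds at any given site.

**Theorem 2.3.** *Assume (S) and let $N\to\infty$.*

1. *Let $d\le3$ and $t_N=N^{2/(4-d)}$. The field $\psi_{\lfloor x\sqrt{t_N}\rfloor}(\lfloor t\,t_N\rfloor)$ converges in finite-dimensional distributions to the solution $\Psi(t,x)$ of (1.2). At each such point, $\psi-\varphi\to0$ in probability. Moreover*
$$
\mathcal R_N(\lfloor t\,t_N\rfloor)\longrightarrow r\exp\Big(-\frac{I_d\,\sigma^2}{2(4\pi\nu)^{d/2}}\,t^{(4-d)/2}\Big),\tag{2.4}
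$$
*where $I_1=\frac83(\sqrt2-1)$, $I_2=2\log2$ and $I_3=4(2-\sqrt2)$.*

2. *Let $d\ge4$. For every $\gamma$, $\max_{n\le N^\gamma}|\mathcal R_N(n)-r|\to0$. Let $n_N\to\infty$ be integers with $n_N\le N^\gamma$. If $d=4$, then $\sqrt{N/\log n_N}\;\psi_0(n_N)$ converges in law to $\mathcal N\big(0,\sigma^2(4\pi\nu)^{-2}\big)$. If $d\ge5$, then $\sqrt N\,\psi_0(n_N)$ is tight.*

### 2.4. Comments on Theorem 2.3

The decay (2.4) takes place while each given population stays synchronized. It is a quenched effect, since the frequencies determine the phase at leading order. By Proposition 2.1, $\sigma>0$ unless $\mu=\delta_0$. If $\mu=\delta_0$, the limit in (2.4) equals $r$.

## 3. Spectral properties of the evolution operator (Proof of Proposition 2.1)

### 3.1. Reduction to scalar equations

Write
$$
U=\psi(U)\mathbf e+w(U),\qquad\psi(U)=r^{-1}\operatorname{Im}Z(U).
$$
Since $Z(\mathbf e)=ir$, the map $w$ is a projection onto $\ker\psi$.

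The *parity* $U^\omega(\theta)\mapsto U^{-\omega}(-\theta)$ commutes with $A$ and $B$. Let $\Pi_e$ and $\Pi_o$ be the orthogonal projections onto even and odd vectors. The vector $\mathbf e$ is odd, and $\psi\Pi_e=0$.

The operator $A$ has compact resolvent and generates an analytic semigroup. Its spectrum lies in $\{\operatorname{Re}\lambda<0\}$, because an elliptic diffusion on $\mathbf S$ mixes exponentially fast. We have
$$
BU=-\psi(U)A\mathbf e+\operatorname{Re}Z(U)\,b,\qquad b=K\partial_\theta(\bar q\sin\theta),
$$
and $b$ is even. Extend $\psi$ and $\operatorname{Re}Z$ linearly to the complexification, and put
$$
\Gamma(\lambda)=\psi\big((\lambda-A)^{-1}\mathbf e\big),\qquad\chi(\lambda)=\operatorname{Re}Z\big((\lambda-A)^{-1}b\big).
$$
The operator $B$ has rank one in each parity sector. Hence [14, IV.6] the eigenvalues of $L_a$ in $\{\operatorname{Re}\lambda\ge0\}$ are, with multiplicity, the zeros of
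$$
\big(1-a+a\lambda\Gamma(\lambda)\big)\big(1-a\chi(\lambda)\big).\tag{3.1}
$$

Differentiating the equation of $q^\omega$ in $\omega$ gives $(-A^{-1}\mathbf e)^\omega=\mu(\{\omega\})\partial_\omega q^\omega$. Thus $\Gamma(0)=\mathfrak m/r$. Under the conditions on $L_1$ in (S), the real function $\Gamma$ has no zero on $[0,\infty)$. Since $\lambda\Gamma(\lambda)\to1$ at infinity, we get $\mathfrak m>0$. By (3.1), the eigenvalue of $L_a$ near $0$ is
$$
\lambda(a)=\frac r{\mathfrak m}(a-1)+O\big((a-1)^2\big).\tag{3.2}
$$
The other eigenvalues stay in the open left half-plane for $a$ near $1$. As $\hat J\ge2J(0)-1$, this proves case 3.

Let $\Pi(a)$ be the spectral projection of $\lambda(a)$. The functional $\psi(-A^{-1}\cdot)$ vanishes on the range of $L_1$. For a real vector $\zeta=(\zeta^\omega)$, define $(R\zeta)^\omega=\frac{Kr}{2\pi}\zeta^\omega\cos\theta$. Then $(-A^{-1}R\zeta)^\omega=\zeta^\omega(q^\omega-\frac1{2\pi})$, and therefore
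$$
\psi\big(\Pi(1)R\zeta\big)=\frac1{\mathfrak m}\sum_\omega\zeta^\omega\varsigma(\omega).\tag{3.3}
$$
This is the linear growth produced by the Jordan block of [16].

Finally, the current $(\omega-Kr\sin\theta)q^\omega-\frac12\partial_\theta q^\omega$ is constant. Integrating it, first directly and then after division by $q^\omega$, gives
$$
\omega-Kr\varsigma(\omega)=4\pi^2\omega\Big/\!\int_{\mathbf S}\frac{d\theta}{q^\omega}.
$$
The last integral exceeds $4\pi^2$, since $q^\omega$ is not constant. So $\varsigma(\omega)$ has the sign of $\omega$.

### 3.2. Weak disorder and strong coupling

When the frequency is $0$, the substitution $U=q^0\phi$ turns $A$ into a self-adjoint operator $A^0$ on centered functions in $L^2(q^0)$, with Dirichlet form $\frac12\|\phi'\|^2$.

*Case 1.* Set all frequencies to zero. The right side of (2.1) is then strictly concave in $r$ [18, Lemma 4]. For $K>1$ it has a positive fixed point, at which its slope $2K\operatorname{Var}_{q^0}(\cos)$ is less than $1$. The fixed point therefore persists for small frequencies.

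At zero frequencies, $\mathbf e$ corresponds to $2Kr\sin$ and $b$ to $-2KA^0(\cos-r)$. The spectral theorem gives, for $\operatorname{Re}\lambda\ge0$,
$$
|\chi(\lambda)|\le2K\operatorname{Var}_{q^0}(\cos)<1,\qquad\Gamma(\lambda)=\int\frac{\varrho(dt)}{\lambda+t},
$$
where $\varrho$ is a probability on some $[c,\infty)$ with $c>0$.

On a small half-disc around $0$, we thus have $\operatorname{Re}\Gamma>0$ and $|\lambda\Gamma|<1$. Outside it, $\sup|1-\lambda\Gamma|<1$. These inequalities and $|\chi|<1$ persist for small frequencies, because $\chi$ and $1-\lambda\Gamma$ are continuous in the parameters and uniformly $O(1/|\lambda|)$.

For $a\in[-1,1]$, a zero of the first factor of (3.1) requires $\lambda\Gamma=1-1/a\in(-\infty,0]\cup[2,\infty)$. The only possibility is the simple zero $\lambda=0$ for $a=1$.

*Case 2.* Let $h=Kr$ be large. The operator $-A^0$ is conjugate to $-\frac12\partial_\theta^2+\frac12(h^2\sin^2\theta-h\cos\theta)$. By the harmonic approximation [21], its spectral gap is $h(1+o(1))$.

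The frequency adds the form $\omega\langle\phi_1',\phi_2\rangle$, whose size relative to the Dirichlet form is $O(h^{-1/2})$. Let $A^\omega$ be the resulting operator and $\mathsf Q=(|\lambda|-A^0)^{1/2}$. Uniformly in $\operatorname{Re}\lambda\ge0$,
$$
\|\mathsf Q(\lambda-A^\omega)^{-1}\mathsf Q\|\le C,\qquad
\big\|\mathsf Q\big[(\lambda-A^\omega)^{-1}-(\lambda-A^0)^{-1}\big]\mathsf Q\big\|\le Ch^{-1/2}.
$$

Write $q^\omega=q^0(1+f)$. Stationarity gives $\frac12\|f'\|^2=\omega\langle f',1+f\rangle$, so $\|f'\|\le C$ and $\|f\|\le Ch^{-1/2}$. In particular, (2.1) has a solution $r\to1$ as $K\to\infty$. Integration by parts gives
$$
2h\|f\sin\|^2\le\|f\|^2+2\|f\sin\|\,\|f'\|,
$$
so $\|f\sin\|\le C/h$. Hence $-\partial_\theta q^\omega/q^0=2h\sin+O(1)$ in $L^2(q^0)$.

Laplace's method gives $\|\sin\|^2\sim1/(2h)$, $\|1-\cos\|\le C/h$ and $\|(A^0+h)\sin\|\le Ch^{-1/2}$. It follows that, uniformly in $\lambda$,
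$$
\Gamma(\lambda)=\frac{1+o(1)}{\lambda+h},\qquad|\chi(\lambda)|\le Ch^{-3/2}\cdot Kh^{-1/2}\to0 .
$$
The first factor of (3.1) equals $[(1-a)h+\lambda(1+o(1))]/(\lambda+h)$. This proves (S). ∎

### 3.3. Heat kernel bounds

From now on we assume (S). Let $T=\lceil N^\gamma\rceil$. Until Section 6.3 we work on the discrete torus of side $NT$, with graph distance $|x|$. On fields $U=(U_x)$ with values in $H$, define
$$
(\mathcal LU)_x=AU_x+\sum_yJ(y-x)BU_y,\qquad S_t=e^{t\mathcal L}.
$$
The constant field $\mathbf 1$ with value $\mathbf e$ is fixed by $S_t$. We measure fields modulo $\mathbf 1$ by
$$
|\mathsf DU|(x)=\max\Big(|w(U_x)|,\ \max_{J(y-x)>0}|\psi(U_y)-\psi(U_x)|\Big).
$$
For a kernel, $\mathsf D$ acts on the first variable.

The operator $B$ has finite rank and smooth range. Expanding in $B$ shows that, for $t\le2$, the kernel $S_t(x)$ decays faster than any exponential on each $H^{-s}$. The same holds from $H^{-s-k}$ to $H^{-s}$, with an extra factor $t^{-k/2}$.

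For long times we use the weights
$$
p_t(x)=\langle t\rangle^{-d/2}\big(1+|x|\langle t\rangle^{-1/2}\big)^{-d-3},\qquad\dot p_t=\langle t\rangle^{-1/2}p_t .
$$
They satisfy $\|p_t\|_1\le C$, $\|p_t\|_2\le C\langle t\rangle^{-d/4}$ and
$$
p_s(x)p_t(y)\le Cp_{s+t}(x+y)\big(p_s(x)+p_t(y)\big).\tag{3.4}
$$
Indeed, the smaller of $p_s(x)$ and $p_t(y)$ is bounded both by $C\langle s+t\rangle^{-d/2}$ and by $C\langle s+t\rangle^{3/2}|x+y|^{-d-3}$. In particular $p_s*p_t\le Cp_{s+t}$.

**Lemma 3.1.** *For $0\le t\le T$, with $\nabla$ the lattice gradient,*
$$
|S_t|\le Cp_t,\qquad|\nabla S_t|\le C\dot p_t,\qquad|\nabla^2S_t|+|wS_t|\le C\langle t\rangle^{-1}p_t,\qquad|S_t\Pi_e|\le Ce^{-ct}p_t .
$$

*Proof.* Let $\vartheta$ be a smooth cutoff near $k=0$. By (S) and compactness, the symbol of $S_t$ is
$$
e^{tL_{\hat J(k)}}=\vartheta(k)e^{t\lambda(\hat J(k))}\Pi(\hat J(k))+O(e^{-ct}),\tag{3.5}
$$
and the remainder bound holds for each derivative in $k$.

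By (3.2), $\lambda(\hat J(k))=-\nu|k|^2+O(|k|^4)$. A derivative of order $\alpha$ of the main term is therefore $O(\langle t\rangle^{|\alpha|/2}e^{-ct|k|^2})$. Multiplication by a smooth function vanishing to order $j$ at $0$ gains a factor $\langle t\rangle^{-j/2}$. We have $w\Pi(\hat J(k))=O(|k|^2)$ and $\Pi(\hat J(k))\Pi_e=0$. Fourier inversion, with up to $d+3$ integrations by parts, gives the bounds on $\mathbf Z^d$. Periodization preserves them. ∎

Call $g\ge0$ *slowly varying* if $g(y)\le e^{(d+3)|x-y|}g(x)$ for all $x,y$. Positive combinations of translates of the $p_t$ are slowly varying. Put $\rho(x)=e^{-2(d+3)|x|}$. If $g$ is slowly varying, then for any kernel $E$,
$$
|E(x,y)|\le\alpha(x)\rho(x-y),\quad E\mathbf 1=0,\quad|\mathsf DV|\le g\quad\Longrightarrow\quad|EV|\le C\alpha g.\tag{3.6}
$$
To see this at the site $x$, replace $V$ by $V-\psi(V_x)\mathbf 1$.

## 4. A smooth representation of the particle system

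Set
$$
\varepsilon=N^{-1/2},\qquad\beta=N^{-1/10},\qquad\Lambda=\lceil N^\kappa\rceil .
$$
We write $X\prec Y$ if $|X|\le\Lambda^CY$ w.o.p., uniformly in sites and times, with an exponent $C$ that does not depend on $\kappa$. For deterministic quantities this means $|X|\le\Lambda^CY$ for large $N$. Only finitely many such exponents occur, and $\kappa>0$ is chosen small in terms of them. Every union bound involves polynomially many events.

### 4.1. The equation in the local frame

For $\ell\ge0$, let
$$
u_{x,\ell}^\omega=\frac1N\sum_{j:\,\omega_{x,j}=\omega}e^{i\ell(\theta_{x,j}-\psi_x)}.
$$
The disorder at $x$ is $\zeta_x^\omega=u^\omega_{x,0}-\mu(\{\omega\})$. For $\ell\ge1$ put $w_{x,\ell}=u_{x,\ell}-\bar q_\ell$. Then $w_x\in\ker\psi$ and $|z_x|=r+Z(w_x)$. We describe the system by the field $U_x^N=\psi_x\mathbf e+w_x$.

By Hoeffding's inequality, w.o.p. $|\zeta_x|+|U_x^N(0)|\le\varepsilon\Lambda$ at every site. On this event, let $\tau$ be the first time at which $\max_x|\mathsf DU^N|(x)\ge N^{-0.31}$. Otherwise let $\tau=0$, and replace $(\zeta_x,U_x^N(0))$ by $0$ at the sites where the bound fails. These pairs are still i.i.d. Their law is invariant under parity, and their second moment is $O(\varepsilon^2)$.

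Before $\tau$, Itô's formula gives, with the indices $x,\omega$ omitted,
$$
dU^N_\ell=b_\ell\,dt+dM_\ell-i\ell w_\ell\frac{\operatorname{Im}Z(b\,dt+dM)}{|z|}+\varepsilon^2\mathcal I_\ell\,dt.\tag{4.1}
$$
Here
$$
b_\ell=\Big(i\ell\omega-\frac{\ell^2}2\Big)u_\ell+\frac\ell2(hu_{\ell-1}-\bar hu_{\ell+1}),\qquad h=K\sum_yJ(y-x)|z_y|e^{i(\psi_y-\psi_x)},
$$
$$
dM_\ell=\frac{i\ell}N\sum_{j:\,\omega_{x,j}=\omega}e^{i\ell(\theta_{x,j}-\psi_x)}dB_{x,j}.
$$
The Itô correction $\mathcal I_\ell$ is $O(\ell^2)$. It is a polynomial in $1/|z|$ and in the modes of order at most $\ell+1$.

We write the drift in (4.1) as $\mathcal LU^N+R\zeta+F^0$. The term $F_x^0$ is a smooth function of $\zeta_x$ and of the nearby variables $w_y$ and $\psi_y-\psi_x$. It commutes with parity. Apart from $\varepsilon^2\mathcal I$, it vanishes to second order at $0$.

### 4.2. Representation of the noise

Let $e_1,\dots,e_{2\Lambda^2}$ be the functions $\cos\theta,\sin\theta,\cos2\theta,\dots$ in this order. For each $x$ and $\omega$, consider the martingales
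$$
\mathsf m_i=\varepsilon\sum_{j:\,\omega_{x,j}=\omega}\int e_i(\theta_{x,j}-\psi_x)\,dB_{x,j}.
$$
Their bracket is $\mathsf C(w,\zeta)\,dt$, where the matrix $\mathsf C$ is affine. At $0$ it is the Gram matrix of the $e_i$ in $L^2(\bar q^\omega)$, which is bounded below uniformly in $\Lambda$. Thus $\mathsf C\ge c$ whenever $|w|+|\zeta|\prec\beta^2$.

On this region, write $\mathsf C=\Sigma\Sigma^{\mathsf T}$ with $\Sigma$ the lower triangular Cholesky factor. Its derivatives of order at most three are $\prec1$. Indeed, $\Sigma^{-1}d\Sigma$ is the lower triangular part of $\Sigma^{-1}(d\mathsf C)\Sigma^{-\mathsf T}$, with the diagonal halved.

Define $dW=\Sigma^{-1}d\mathsf m$ up to $\tau$, and continue $W$ with independent Brownian motions. By Lévy's theorem, $W=(W_x)$ is a standard Brownian motion independent of the initial data. For $\ell\le\Lambda^2$, the noise in (4.1) takes the form $G_\ell^0(w_x,\zeta_x)\,dW_x$.

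Row $i$ of $\Sigma$ depends only on the leading $i\times i$ block of $\mathsf C$. Consequently:
$$
F_\ell^0\text{ and }G_\ell^0\text{ involve only modes of }w\text{ of order at most }2\ell.\tag{4.2}
$$
Parity exchanges $\pm\omega$ and conjugates $\mathsf C$ and $\Sigma$ by a diagonal sign matrix. So $G^0$ commutes with parity, up to a fixed orthogonal transformation of $W_x$. In Hilbert–Schmidt norm, $|G^0(0,0)|\le C\varepsilon$.

### 4.3. The modified dynamics

Choose an orthonormal basis of $\ker\psi$ in which each vector is even or odd and lies in a single mode. Let $\pi$ be a smooth odd function, bounded together with its derivatives, with $\pi(s)=s$ on $[-1,1]$. We obtain $F$ and $G$ from $F^0$ and $G^0$ in two steps.

- Discard the components with $\ell>\Lambda^2$.
- Replace each even coordinate $s$ of each $w_y$ by $\beta^3\pi(s/\beta^3)$. Replace each odd coordinate $s$, and each phase difference $s=\psi_y-\psi_x$, by $\beta^2\pi(s/\beta^2)$.

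The second step has no effect before $\tau$. For all fields $U$, we have
$$
\begin{gathered}
|F|\prec\beta^4,\qquad|DF|+|\partial_\zeta F|\prec\beta^2,\qquad|\partial_\zeta DF|\prec1,\qquad|D^2F|\prec\beta^{-1},\\
|G|+|DG|+|\partial_\zeta G|\prec\varepsilon,\qquad|G-G(0,0)|\prec\varepsilon\beta^2,\qquad|D^2G|\prec\beta^2 .
\end{gathered}\tag{4.3}
$$
The two different radii give the further bound
$$
|\Pi_oD^2F(\Pi_o\,\cdot\,,\Pi_o\,\cdot\,)|\prec\beta.\tag{4.4}
$$
To check it, note that by parity the quadratic part of $\Pi_oF^0$ contains only products of an odd and an even variable. At the modified arguments, the second derivative of $\Pi_oF^0$ in odd directions is therefore $\prec\beta^2$, and its first derivative in an odd direction is $\prec\beta^3$. The chain rule multiplies the latter by $O(\beta^{-2})$.

Let $P$ be the projection that keeps $\psi(U)$ and the modes $\ell\le\Lambda$ of $w(U)$. It has rank $O(\Lambda)$, is uniformly bounded and commutes with parity. By smoothing, the kernel of $S_1-PS_1P$ is $O(N^{-D}\rho)$ for every $D$.

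Given a field $U$, solve
$$
dU(t)=\big(\mathcal LU(t)+R\zeta+F\big)dt+G\,dW\tag{4.5}
$$
on $[n,n+1]$, starting from $PU$, and set $\Phi_n(U)=PU(n+1)$. Let $\mathcal K_n(U)$ be the corresponding linearized flow, composed with $P$ on both sides. It fixes $\mathbf 1$. Define
$$
U_0=f_0=PU^N(0),\qquad U_{n+1}=\Phi_n(U_n),\qquad f_{n+1}=P\int_n^{n+1}S_{n+1-t}\big(R\zeta\,dt+G(0,0)\,dW\big).
$$

The *inputs* of this system are the pairs $(\zeta_x,U_x^N(0))$ and the increments of each $W_x$ on each unit interval. They are independent. The law of the system is invariant under translations, under $x\mapsto-x$ and under parity.

We compare one step started from $U$ with one step started from $U'$, where $U$ and $U'$ are independent of the Brownian increments of that step. The primed step may use the same inputs, in which case we put $\varepsilon_o=0$. It may instead use a resampled $\zeta_o$, or resampled increments of $W_o$, at one site $o$. We then put $\varepsilon_o=\varepsilon p_0(\cdot-o)$.

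**Lemma 4.1.** *Let $V=U'-U$. Let $g$ and $g_e$ be the smallest slowly varying majorants of $|\mathsf DV|+\varepsilon_o$ and $|\Pi_eV|+\varepsilon_o$. Then*
$$
|\Phi(U)-PS_1PU|\prec\beta^4,\qquad|f'-f|\prec\varepsilon_o,\tag{4.6}
$$
$$
|(\mathcal K-S_1)(x,y)|\prec\beta^2\rho(x-y),\tag{4.7}
$$
$$
|\Phi'(U')-\Phi(U)-\mathcal KV-(f'-f)|\prec\beta^{-1}g^2+\beta^2\varepsilon_o,\tag{4.8}
$$
$$
|(\mathcal K'-\mathcal K)(x,y)|\prec\beta^{-1}g(x)\rho(x-y),\tag{4.9}
$$
$$
|\Pi_o(\mathcal K'-\mathcal K)(x,y)\Pi_o|\prec(\beta g+\beta^{-1}g_e)(x)\rho(x-y).\tag{4.10}
$$
*These bounds also hold in every $L^q$, conditionally on the past.*

*Proof.* Condition on the past, shift time to $[0,1]$, and use mild formulations. We estimate norms of the form $\sup_{t,x}\|X_x(t)\|_{L^q}/\alpha(x)$, where $\log\alpha$ has a fixed Lipschitz constant. The operator $S_t$ is bounded for such weights. The Burkholder–Davis–Gundy inequality and Gronwall's lemma then bound the solution of a linear equation with bounded finite-range coefficients by its initial value and its sources. Products are estimated by Hölder's inequality. Operator bounds are obtained by testing on an orthonormal basis of the range of $P$.

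The bounds (4.6) follow directly from (4.3). The linearized flow $\mathcal K(t)$ has kernel $\prec\rho$, so $\mathcal K(t)-S_tP$ has kernel $\prec\beta^2\rho$. This proves (4.7), and also
$$
|\Pi_e\mathcal K(t)\Pi_o|\prec\beta^2\rho .
$$

Let $V(t)$ be the difference of the two solutions. The coefficients are unchanged when a multiple of $\mathbf 1$ is added to the field. By (3.6) applied to $S_t-I$, and Gronwall's lemma, $|\mathsf DV(t)|\prec g$. Projecting the mild formula then gives
$$
|\Pi_eV(t)|\prec g_e+\beta^2g .
$$
Subtract from $V(t)$ the term $\mathcal K(t)V$ and the difference of the linear forcings. By Taylor's formula and (4.3), what remains solves the linearized equation with zero initial value and sources $\prec\beta^{-1}g^2+\beta^2\varepsilon_o$. This proves (4.8).

Finally, $\mathcal K'(t)-\mathcal K(t)$ solves the linearized equation with a drift source $\prec\beta^{-1}g\rho$ and a noise source $\prec(\beta^2g+\varepsilon_o)\rho$. This proves (4.9). By (4.4) and the last two displays, the odd–odd block of the drift source is
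$$
\prec\big(\beta g+\beta^{-1}(g_e+\beta^2g)+\varepsilon_o\big)\rho .
$$
By (4.9), the terms linear in $\mathcal K'-\mathcal K$ contribute $\prec\beta g\rho$. This proves (4.10). ∎

Duhamel's formula, Lemma 3.1 and (4.6) give, for $n\le T$ and large $N$,
$$
\|U_n(x)\|_{L^q}\le T,\qquad\|\Pi_eU_n(x)\|_{L^q}\prec\beta^4.\tag{4.11}
$$

### 4.4. Comparison with the particles

**Lemma 4.2.** *For every $D$, w.o.p., for all $n$ with $n+1\le\tau\wedge T$,*
$$
\max_x|PU^N(n+1)-\Phi_n(U^N(n))|(x)\le N^{-D}.
$$

*Proof.* Fix an integer $s\ge3$. By (4.2) and (4.3),
$$
|F_\ell(U)-F_\ell(U')|+|G_\ell(U)-G_\ell(U')|\le C_s\Lambda^C\beta^2\ell^s\max_y\|U_y-U_y'\|_{-s},
$$
with $C$ independent of $s$. Since $\ell\le\Lambda^2$, both $F$ and $G$ are $1$-Lipschitz from $H^{-s}$ to $H^{1-s}$ for large $N$.

Let $V(t)$ be the difference between $U^N(t)$ and the solution of (4.5) started from $PU^N(n)$. Put
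$$
y_s(t)=\max_x\big\|\,\|V_x(t)\|_{-s}1_{t\le\tau}\big\|_{L^q}.
$$
The modes $u_\ell$ are bounded by $1$. So the discarded drift and noise coefficients are $O(\Lambda^{5-2s})$ in $H^{-s}$, and $V(n)$ is $O(\Lambda^{1-2s})$ in $H^{-2s}$. Gronwall's lemma gives $y_{2s}\le C\Lambda^{5-2s}$ on $[n,n+1]$.

For $s\le k<2s$ and $t'<t$, the mild formula gives
$$
y_k(t)\le C(t-t')^{-1/2}y_{k+1}(t')+C\sup_{[t',t]}y_{k+1}+C\Lambda^{5-2s}.
$$
Applying this $s$ times, on shrinking intervals, yields $y_s(n+1)\le C\Lambda^{5-2s}$. The norm of $P$ from $H^{-s}$ to $H$ is at most $C\Lambda^s$. It remains to take $s$ and $q$ large. ∎

**Lemma 4.3.** *Simultaneously for all $t\le\tau\wedge T$ with $t\in[n+1,n+2]$,*
$$
\max_x|\mathsf DU^N(t)|\prec\varepsilon+\max_x|\mathsf DPU^N(n)|.
$$
*For $t\le\tau\wedge1$, the left side is $\prec\varepsilon$.*

*Proof.* Use the mild form of (4.1), started at $n$, or at $0$ for the last statement. Since $t-n\ge1$, smoothing makes the contribution of $(1-P)U^N(n)$ negligible. The contribution of $PU^N(n)$ is controlled by (3.6).

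Before $\tau$, we have $\|F^0\|_{-4}\le CN^{-0.62}$, and $S_u:H^{-4}\to H$ has integrable norm. The stopped martingale part $\mathsf M$ of (4.1) has quadratic variation $O(\varepsilon^2)$ in $H^{-2}$, so its oscillation on $[n,n+2]$ is $\prec\varepsilon$ in that space. The stochastic convolution equals
$$
\mathsf M_t-\mathsf M_n+\int_n^t\mathcal LS_{t-u}(\mathsf M_u-\mathsf M_n)\,du .
$$
It is $\prec\varepsilon$, because $\mathcal LS_u:H^{-2}\to H$ has norm $O(u^{-1/2})$. ∎

## 5. Diffusive behavior of the linearized flow

Write $\mathcal K_n=\mathcal K_n(U_n)$ and $\mathcal G_{n,m}=\mathcal K_{n-1}\cdots\mathcal K_m$, with $\mathcal G_{m,m}=I$. For a kernel $E$, set
$$
\|E\|_t=\max_{x,y}\max\Big(\frac{|E(x,y)|}{p_t(x-y)},\frac{|\mathsf DE(\cdot,y)|(x)}{\dot p_t(x-y)}\Big),\qquad
\mathcal N_{\bar n}=\max_{m\le n\le\bar n}\|\mathcal G_{n,m}-S_{n-m}\|_{n-m}.
$$
Thus $\mathcal N_{\bar n}$ is the largest norm in a finite family of normalized operators, which we call *entries*. Put
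$$
\delta=\varepsilon T^{(2-d)_+/4},\qquad\Theta=\varepsilon T^{(4-d)_+/4},\qquad\eta_0=N^{-0.09},\qquad\eta=N^{-0.06}.
$$
Our choice of $\gamma$ gives, for large $N$,
$$
\delta\le N^{-0.33},\qquad\beta\Theta+\beta^{-1}\delta\le\eta_0,\qquad\beta^{-1}\varepsilon T^{(2-d)_+/2}\le\eta.\tag{5.1}
$$

**Proposition 5.1.** *We have $\mathcal N_T\prec\eta$.*

Let $X^\iota$ be the value of $X$ after the input $\iota$ is resampled. We use the moment form of the Efron–Stein inequality [4, Theorem 2]: for real $X$ and $q\ge2$,
$$
\|(X-\mathbf EX)_+\|_{L^q}\le C\sqrt q\,\Big\|\Big(\sum_\iota(X-X^\iota)_+^2\Big)^{1/2}\Big\|_{L^q}.\tag{5.2}
$$
Suppose that $\|X\|_{L^q}\le C_qN^C$ for all $q$, and that the sum in (5.2) is $\prec\alpha^2$ for a deterministic $\alpha\ge N^{-C}$. Then $(X-\mathbf EX)_+\prec\alpha$. The two-sided version extends, coordinate by coordinate, to spaces of dimension $\Lambda^C$.

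Consider an input $\iota$ at the site $o$. Let $I=\{0,\dots,T\}$ if it is the pair $(\zeta_o,U_o^N(0))$, and $I=\{j\}$ if it is the noise on $[j-1,j]$. Define
$$
(g_n^\iota,\,h_n^\iota,\,k_n^\iota)=\varepsilon\sum_{j\in I,\ j\le n}\big(\dot p_{n-j},\ p_{n-j},\ e^{-c(n-j)}p_{n-j}\big)(\cdot-o).
$$
Proposition 5.1 rests on two lemmas, both uniform in $\bar n\le T$.

**Lemma 5.2.** *On the event $\{\mathcal N_{\bar n}\le2\}$, we have $|\mathsf D(U_n^\iota-U_n)|\prec g_n^\iota$ for all $n\le\bar n$ and all $\iota$. On the same event, each entry $X$ satisfies $\sum_\iota|X^\iota-X|^2\prec\eta_0^2$.*

**Lemma 5.3.** *If $\mathcal N_{\bar n}\le1$ w.o.p., then $\mathcal N_{\bar n}\prec\eta$.*

*Proof of Proposition 5.1.* Suppose that $\bar n$ satisfies
$$
\mathbf E\min(\mathcal N_{\bar n},1)\le\tfrac12,\tag{5.3}
$$
as $\bar n=0$ does. Put $\mathcal X=\min(\mathcal N_{\bar n},1)$.

If $\mathcal X>\mathcal X^\iota$ for some $\iota$, then $\mathcal N_{\bar n}^\iota<1$. The original and the resampled inputs are exchangeable, so Lemma 5.2 then gives $\mathcal N_{\bar n}\le2$, outside an event of negligible probability. In that case, choose an entry $X$ with $|X|=\mathcal N_{\bar n}$. For every $\iota$ we have $(\mathcal X-\mathcal X^\iota)_+\le|X-X^\iota|$. Hence in all cases
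$$
\sum_\iota(\mathcal X-\mathcal X^\iota)_+^2\prec\eta_0^2 .
$$
By (5.2) and (5.3), $\mathcal N_{\bar n}\le1$ w.o.p. Lemma 5.3 improves this to $\mathcal N_{\bar n}\prec\eta$.

Next,
$$
\mathcal G_{\bar n+1,m}-S_{\bar n+1-m}=S_1(\mathcal G_{\bar n,m}-S_{\bar n-m})+(\mathcal K_{\bar n}-S_1)\mathcal G_{\bar n,m}.
$$
By (3.6) and (4.7), $\mathcal N_{\bar n+1}\prec\eta$. So (5.3) holds for $\bar n+1$, as soon as $N$ exceeds a threshold independent of $\bar n$. Only (5.3) is passed from one step to the next, so neither constants nor exceptional probabilities accumulate. ∎

### 5.1. Influence of one input: proof of Lemma 5.2

We work on the event where the bounds of Lemma 4.1 hold for all steps and all single resamplings. The argument is then deterministic. We drop the index $\iota$ from $g,h,k$.

*Step 1: the solution.* Let $V_n=U_n^\iota-U_n$. Then
$$
V_n=\sum_{j\le n}\mathcal G_{n,j}(f_j^\iota-f_j+\mathsf r_j),\tag{5.4}
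$$
where $\mathsf r_0=0$ and $\mathsf r_j$ is the remainder in (4.8). If $|\mathsf DV_{j-1}|\prec g_{j-1}$, then
$$
|\mathsf r_j|\prec\beta^{-1}g_j^2+\beta^2\varepsilon p_0(\cdot-o)1_{j\in I}.
$$
Expand $g_j^2$, and in each product bound the factor with the larger time index by its supremum. This gives
$$
g_j^2\prec\varepsilon^2\sum_{i\in I,\,i\le j}\langle j-i\rangle^{-d/2}p_{j-i}(\cdot-o).
$$
By (3.4) and (5.1), it follows that
$$
\beta^{-1}\sum_{j\le n}\dot p_{n-j}*g_j^2\prec\eta g_n,\qquad\beta^{-1}\sum_{j\le n}p_{n-j}*g_j^2\prec\eta h_n.\tag{5.5}
$$
The terms $f_j^\iota-f_j$ contribute $\prec g_n$ to $|\mathsf DV_n|$. The remainders gain the factor $\eta$, which beats any fixed power of $\Lambda$. Induction on $n$, with a fixed exponent, proves $|\mathsf DV_n|\prec g_n$.

Now write Duhamel's formula with $S$ in place of $\mathcal G$, and project onto even vectors. Lemma 3.1, (4.7) and $\sup g_j\prec\varepsilon$ give
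$$
|\Pi_eV_n|\prec k_n+\beta^2g_n.\tag{5.6}
$$

*Step 2: even components of the propagator.* We have
$$
\mathcal G_{n,m}-S_{n-m}=\sum_{m\le j<n}\mathcal G_{n,j+1}(\mathcal K_j-S_1)S_{j-m}=\sum_{m\le j<n}S_{n-j-1}(\mathcal K_j-S_1)\mathcal G_{j,m}.
$$
Multiply the first sum by $\Pi_e$ on the right, and the second by $\Pi_e$ on the left. For some $c'>0$, we obtain
$$
\|\mathcal G_{n,m}\Pi_e\|_{n-m}\prec e^{-c'(n-m)}+\beta^2,\qquad|\Pi_e\mathcal G_{n,m}|\prec(e^{-c'(n-m)}+\beta^2)\,\dot p_{n-m}.\tag{5.7}
$$
The same holds for $\mathcal G^\iota_{n,m}$ if $\mathcal N_n^\iota\le3$.

*Step 3: the propagator.* Assume inductively that $\mathcal N_{n-1}^\iota\le3$ for all $\iota$. We have
$$
\mathcal G_{n,m}^\iota-\mathcal G_{n,m}=\sum_{m<j\le n}\mathcal G_{n,j}(\mathcal K_{j-1}^\iota-\mathcal K_{j-1})\mathcal G_{j-1,m}^\iota .
$$
For the odd–odd block of the middle factor, use (4.10), (5.6) and (3.6). For the other blocks, use (4.9), (5.7) and (3.6). Put $l_j=\min(j-m,n-j)$ and
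$$
\Xi_j^\iota=\beta g_j+\beta^{-1}k_j+\beta^{-1}e^{-c'l_j}g_j,\qquad
c_j(y')=\frac{p_{n-j}(x-y')\,p_{j-m}(y'-y)}{p_{n-m}(x-y)} .
$$
Every entry $X$ with indices $(n,m,x,y)$ then satisfies
$$
|X^\iota-X|\prec\sum_{m<j\le n}\langle l_j\rangle^{-1/2}\sum_{y'}c_j(y')\,\Xi_j^\iota(y').\tag{5.8}
$$
For the entries involving $\mathsf D$, we used $\langle n-m\rangle\langle l_j\rangle\le C\langle n-j\rangle\langle j-m\rangle$.

By (3.4), $\|c_j\|_1\le C$ and $\|c_j\|_2\le C\langle l_j\rangle^{-d/4}$. Young's inequality gives $\|p_u*c_j\|_2\le C\langle u+l_j\rangle^{-d/4}$.

We now take the $\ell^2$ norm over inputs. At each site, the sum of the functions $g^\iota$ over the noise inputs is at most the function $g^\iota$ of the initial pair, and likewise for $h$ and $k$. So it suffices to sum over initial pairs. We find
$$
\Big\|\sum_{y'}c_jg_j^\iota\Big\|_{\ell^2(\iota)}\le C\varepsilon\sum_{u\le T}\langle u\rangle^{-1/2}\langle u+l_j\rangle^{-d/4}\prec\min\big(\delta,\ \Theta\langle l_j\rangle^{-1/2}\big).
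$$
For the second bound in the minimum, use $\langle u+l_j\rangle^{-d/4}\le CT^{(4-d)_+/4}\langle u+l_j\rangle^{-1}$. Similarly,
$$
\Big\|\sum_{y'}c_jk_j^\iota\Big\|_{\ell^2(\iota)}\le C\varepsilon\langle l_j\rangle^{-d/4}\le C\delta\langle l_j\rangle^{-1/2}.
$$
Inserting these bounds in (5.8) gives
$$
\|X^\iota-X\|_{\ell^2(\iota)}\prec(\beta\Theta+\beta^{-1}\delta)\sum_j\langle l_j\rangle^{-1}\prec\eta_0 .
$$
In particular $\mathcal N_n^\iota\le3$, which closes the induction. ∎

### 5.2. Change of scale: proof of Lemma 5.3

Let $E_{n,m}=\mathcal G_{n,m}-S_{n-m}$ and $\bar E_{n,m}=\mathbf E[E_{n,m}\mid\mathcal N_{\bar n}\le1]$. By the lattice symmetries, $\bar E_{n,m}$ is a convolution kernel with $\bar E(x)=\bar E(-x)$. It annihilates $\mathbf 1$.

For $n>m$, we have $\mathcal G_{n,m}=P\mathcal G_{n,m}P$, so each entry has $O(\Lambda^2)$ random coordinates. Truncate them at a large constant, and apply (5.2) and Lemma 5.2. This gives
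$$
\|E_{n,m}-\bar E_{n,m}\|_{n-m}\prec\eta_0.\tag{5.9}
$$

*Averaged errors act like a second derivative.* Let $\bar E$ have the symmetries above, with $\bar E\mathbf 1=0$, $\|\bar E\|_t\le1$ and $t\ge1$. We claim that, for $t/2\le u\le T$,
$$
|\bar ES_u|\le C\frac tu\,p_u,\qquad|\mathsf D\bar ES_u|\le C\dot p_u.\tag{5.10}
$$
Indeed,
$$
\bar ES_u(x)=\tfrac12\sum_y\bar E(y)\big[S_u(x+y)+S_u(x-y)-2S_u(x)\big]+\Big(\sum_y\bar E(y)\Big)wS_u(x).
$$
For $|y|\le\sqrt u$, use Lemma 3.1 and $\sum_y|y|^2p_t(y)\le Ct$. For $|y|>\sqrt u$, use $p_t(y)\le C(t/u)^{3/2}p_u(y)$. The last term is $O(p_u/u)$. This proves the first bound.

Each component of $\mathsf D\bar E$ is a convolution kernel that is bounded by $\dot p_t$ and annihilates $\mathbf 1$. The same argument with the first difference $S_u(x-y)-S_u(x)$ gives the bound $Ct^{-1/2}(t/u)^{1/2}p_u$. This proves the second.

*Induction on scales.* Let $Q=\lceil N^{0.02}\rceil$. Suppose that $\|E_{n,m}\|_{n-m}\prec\eta$ whenever $n-m\le t$. By (4.7), this holds for $t=1$.

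Cut an interval $[m,n]$ of length in $(t,Qt]$ at integers $m=m_0<\dots<m_k=n$, into $2\le k\le Q$ pieces of lengths in $[t/2,t]$. With $E_j=E_{m_j,m_{j-1}}$,
$$
E_{m_i,m}=\sum_{j\le i}S_{m_i-m_j}E_j\,\mathcal G_{m_{j-1},m}.
$$
By (3.4), the norm of each term is at most $CQ^{1/2}$ times the product of the norms of its factors. Since $\mathcal N_{\bar n}\le1$, we first get $\|E_{m_i,m}\|_{m_i-m}\prec Q^{3/2}\eta$.

Now take $i=k$, and replace $\mathcal G$ by $S$ and $E_j$ by $\bar E_j$. By (5.9), the total error is $\prec Q^3\eta^2+Q^{3/2}\eta_0\le C\eta$. What remains is
$$
\sum_{j\le k}S_{n-m_j}\bar E_jS_{m_{j-1}-m}.
$$
The first term has norm $\prec\eta$ by Lemma 3.1, and so does the last by (5.10). For $1<j<k$, (5.10) bounds the $j$-th term by $\prec\eta\,j^{-1}(k/(k-j))^{1/2}$. These factors sum to $O(\log Q)$.

Hence the bound $\prec\eta$ extends to lengths up to $Qt$. At most $50\gamma+2$ such steps reach $T$. ∎

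## 6. Non self-averaging of the phase (Proof of Theorems 2.2 and 2.3)

### 6.1. The modified dynamics

Let $U_n^{\rm lin}=\sum_{j\le n}S_{n-j}f_j$. By parity, $\mathbf EU_n$ and $\mathbf EU_n^{\rm lin}$ are even. So their phases vanish, and $|\mathbf EU_n|\prec\beta^4$ by (4.11).

By Proposition 5.1 and Lemma 5.2, resampling $\iota$ changes $\mathsf DU_n$ by $\prec g_n^\iota$. By Proposition 5.1, (5.4) and (5.5), it changes $U_n-U_n^{\rm lin}$ by $\prec\eta h_n^\iota$. Moreover,
$$
\|g_n^\iota(x)\|_{\ell^2(\iota)}\prec\delta,\qquad\|h_n^\iota(x)\|_{\ell^2(\iota)}\le C\varepsilon\sum_{u\le n}\langle u\rangle^{-d/4}.
$$
Therefore (5.2) gives
$$
|\mathsf DU_n|\prec N^{-0.33},\qquad|\psi(U_n-U_n^{\rm lin})|\prec\eta\,\varepsilon\,\langle n\rangle^{(4-d)_+/4}.\tag{6.1}
$$

### 6.2. Return to the particle system

Let $\Delta_n=PU^N(n)-U_n$. Lemma 4.2 and (4.8) show that, w.o.p., for $n+1\le\tau\wedge T$,
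$$
|\Delta_{n+1}-\mathcal K_n\Delta_n|\le N\max_x|\Delta_n|^2+N^{-D}.
$$
By Proposition 5.1, the operators $\mathcal G_{n,m}$ are w.o.p. uniformly bounded in the supremum norm. Since $\Delta_0=0$, Duhamel's formula and induction give $|\Delta_n|\le CTN^{-D}$ for $n\le\tau\wedge T$, when $D$ is large.

Lemma 4.3 and (6.1) now give $|\mathsf DU^N|\prec N^{-0.33}$ up to $\tau\wedge T$. This is below the threshold that defines $\tau$. Hence $\tau>T$ w.o.p. This proves the bound on $|z_0|$, and shows that (6.1) holds with $\psi_x(n)$ in place of $\psi(U_n(x))$.

It remains to identify $\psi(U_n^{\rm lin})$. The initial data and the Brownian motions contribute a centered variable, whose variance is at most
$$
C\varepsilon^2\sum_{u\le n}\|p_u\|_2^2\le C\varepsilon^2\sum_{u\le n}\langle u\rangle^{-d/2}.
$$
The disorder contributes $\psi\big(\int_0^nS_tR\zeta\,dt\big)$, up to a negligible error due to $P$. By (3.2), (3.3) and (3.5), the Fourier multiplier of this term is
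$$
\zeta\longmapsto\Big(\int_0^ne^{-t\frac r{\mathfrak m}(1-\hat J(k))}dt\Big)\frac1{\mathfrak m}\sum_\omega\zeta^\omega\varsigma(\omega)+O(|\zeta|),
$$
uniformly in $n$ and $k$. Here we used $\int_0^\infty(|k|^2+t|k|^4)e^{-ct|k|^2}dt\le C$.

The main term gives $\varphi(n)$, because $\int\varsigma\,d\mu=0$. The remainder is centered by parity, and has variance $O(\varepsilon^2)$ by Plancherel's identity. We collect it in $Y_n$, together with the contribution of the initial data and the noise. For small $\kappa$, this proves (2.3) on the torus.

### 6.3. Infinite volume

Couple the systems on the torus and on $\mathbf Z^d$ by using the same frequencies, initial phases and Brownian motions in a fundamental domain centered at $0$. The interaction is bounded, Lipschitz and of finite range. Iterating the integral inequality for the differences of phases bounds them at the origin, on $[0,T]$, by $(CT)^k/k!$ with $k\ge cNT$. This is smaller than every power of $N$. The same argument applies to (2.2). Theorem 2.2 is proved. ∎

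### 6.4. Proof of Theorem 2.3

Let $\mathsf P_u$ be the transition kernel of the random walk whose generator appears in (2.2). Then $\varphi(t)=\int_0^t\mathsf P_u*v\,du$, and
$$
\operatorname{Cov}(\varphi_x(t),\varphi_y(t'))=\frac{\sigma^2}N\int_0^t\!\!\int_0^{t'}\mathsf P_{u+u'}(x-y)\,du\,du'.\tag{6.2}
$$
If $\mu=\delta_0$, then $\varphi=0$. Otherwise, any linear combination of values of $\varphi$ is a weighted sum of the bounded centered i.i.d. variables $\varsigma(\omega_{x,j})$, in which each weight occurs $N$ times. Its Lyapunov ratio is $O(N^{-1/2})$, so it is asymptotically Gaussian.

We have $\mathsf P_u\le C\langle u\rangle^{-d/2}$, and the local limit theorem holds with covariance $2\nu u\,\mathrm{Id}$.

For $d\le3$, dominated convergence shows that the rescaled covariance (6.2) converges to that of $\Psi$. In particular,
$$
\operatorname{Var}\Psi(t,0)=\frac{\sigma^2t^{(4-d)/2}}{(4\pi\nu)^{d/2}}\int_0^1\!\!\int_0^1\frac{du\,du'}{(u+u')^{d/2}},
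$$
and the double integral equals $I_d$. At times of order $t_N$, the right side of (2.3) is $O(N^{-1/20})$ and $\mathbf EY_n^2\to0$. This proves the convergence of the phase. Since $\mathcal R_N=\mathbf Ez_0$ and $|z_0|\to r$ in probability, (2.4) follows.

For $d=4$, (6.2) gives $N\operatorname{Var}\varphi_0(n)=(\sigma^2(4\pi\nu)^{-2}+o(1))\log n$. For $d\ge5$, this quantity is bounded. In both cases $N\,\mathbf EY_n^2\le C$, and the right side of (2.3) is $o(N^{-1/2})$. All the remaining assertions follow. ∎
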